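# Unique factorization for free products of algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over an arbitrary field $k$, we prove that a free product of finitely many finite-dimensional algebras determines its factors up to order and isomorphism, although the factors of two decompositions need not be conjugate. Uniqueness persists if one also allows $k[t]$, $k[t^{\pm1}]$ and one-ended algebras that have a nonzero finite-dimensional module. This is a counterpart for algebras of the uniqueness of the Grushko decomposition of a group. As applications, we determine the automorphisms of free products of one-ended domains, and we reduce the isomorphism problem for group algebras of finitely generated torsion-free groups to the freely indecomposable case.

## 1. Introduction

### 1.1 For the lay reader: unmixing two alphabets

Take two alphabets, each with its own simplification rules, for instance
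$$ee=e,\quad ea=a,\quad ae=0\qquad\text{and}\qquad ff=f,\quad fb=b,\quad bf=0.$$
Form all linear combinations of words in the four letters, with no rule relating one alphabet to the other. Now erase the names of the letters and hand the resulting algebra to a friend. Can your friend find the rules?

The letters themselves are lost. The element $a'=a+eb-ebe$ obeys the same rules as $a$, and $e,a',f,b$ describe the algebra just as well as $e,a,f,b$. This substitution is not a conjugation, since $a'$ lies neither in the ideal generated by $a$ nor in the one generated by $b$.

We will show that the rules can nevertheless be recovered, in the sense that the algebra generated by each alphabet is determined whenever these algebras have finite dimension.

### 1.2 Free products and their factors

Fix a field $k$. Algebras are associative, unital and nonzero, and $*$ denotes their free product (coproduct) over $k$. Here is our central result.

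**Theorem 1.1 (Rigidity Theorem).** *Let $A_1,\dots,A_m,B_1,\dots,B_n$ be finite-dimensional algebras, all of dimension greater than $1$. If $A_1*\cdots*A_m\simeq B_1*\cdots*B_n$, then $m=n$ and, after renumbering, $A_i\simeq B_i$ for all $i$.*

De Seguins Pazzis [15] proved this for two factors of dimension $2$, in his study of the free Hamilton algebra. His methods rest on the center, which he shows to be trivial in every other proper free product. Earlier, Cohn [5, 6] had described the units and the algebraic elements in free products of skew fields. Bergman's description [2] of projective modules recovers the semisimple quotients of the factors when $k$ is algebraically closed, but it does not see their radicals. In characteristic $0$, Safonkin [14] has recently detected the images of the radicals in the cocenter. We know of no earlier result that recovers factors with arbitrary radicals.

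For finite groups, the corresponding statement holds because finite subgroups of a free product are conjugate into the factors. The example of Section 1.1 shows that this route is closed for algebras. It remains open for the analogues of one-ended groups.

**Definition 1.2.** An algebra $E$ is **one-ended** if it is finitely generated and infinite-dimensional, has no nontrivial central idempotent, and satisfies
$$H^0(E,E\otimes E)=H^1(E,E\otimes E)=0$$
in Hochschild cohomology.

Examples include finitely generated commutative domains of dimension at least $2$, Weyl algebras, enveloping algebras of Lie algebras of finite dimension at least $2$, and group algebras of torsion-free one-ended groups (Section 6.1).

Call an algebra **elementary** if it is one-ended, or isomorphic to $k[t]$ or $k[t^{\pm1}]$, or of finite dimension greater than $1$. Recall that $B$ is **properly infinite** if the left module $B^2$ is a direct summand of $B$. This never happens for a domain, a noetherian algebra, or an algebra with a nonzero finite-dimensional module.

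**Theorem 1.3 (Conjugacy Theorem).** *Let $R=A_1*\cdots*A_m=B_1*\cdots*B_n$, where no factor is properly infinite.*

*(a) Every one-ended $A_i$ is conjugate, by a unit of $R$, to a subalgebra of some $B_j$.*

*(b) If all the factors are elementary, then conjugacy defines a bijection between the one-ended $A_i$ and the one-ended $B_j$.*

The two results combine as follows.

**Theorem 1.4 (Unique Factorization Theorem).** *An algebra with a nonzero finite-dimensional module has at most one decomposition as a free product of finitely many elementary algebras, up to order and isomorphism of the factors.*

**Corollary 1.5.** *Let $G=G_1*\cdots*G_m$ and $H=H_1*\cdots*H_n$, where each factor is a nontrivial group that is either finite, or finitely generated, torsion-free and freely indecomposable. Then $kG\simeq kH$ if and only if $m=n$ and, after renumbering, $kG_i\simeq kH_i$ for all $i$.*

Finally, call an automorphism of a free product **basic** if it permutes the factors. A **partial conjugation** conjugates one factor by a unit of some factor and fixes the other factors pointwise. The Automorphisms Theorem of [15] has the following counterpart.

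**Theorem 1.6 (Automorphisms Theorem).** *Let $E_1,\dots,E_n$ be one-ended domains. The automorphism group of $E_1*\cdots*E_n$ is generated by the basic automorphisms and the partial conjugations. If $n=2$, it is the semidirect product of the group of inner automorphisms by the group of basic automorphisms.*

Some restriction on the factors is necessary in Theorem 1.4 (Remark 7.1). We do not describe the automorphism group when the factors are finite-dimensional.

### 1.3 Strategy and plan

For lack of a conjugating unit, we have to construct an isomorphism between two finite-dimensional factors $A$ and $B$. Such an isomorphism amounts to a sub-bimodule of $B\otimes A$ that is complementary to both $1\otimes A$ and $B\otimes1$. We will extract a bimodule $Z$ from the universal derivation of the free product, and show that a generic homomorphism $Z\to B\otimes A$ has an image of this kind.

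Section 2 collects the tools. Over an algebraically closed field, Section 3 pairs the factors and Section 4 constructs the isomorphisms. Section 5 descends to arbitrary fields. Section 6 treats one-ended factors by an independent argument, and Section 7 contains the applications.

## 2. Basics on free products

Unadorned tensor products are over $k$, modules are left modules, and bimodules are $k$-central. We write $J_A$ for the radical of a finite-dimensional algebra $A$.

### 2.1 Normal forms

Let $A$ and $A'$ be distinct factors in a free product decomposition of $R$. The usual basis of reduced words gives vector spaces $U,U'$ such that
$$R\simeq A\oplus(A\otimes U\otimes A),\qquad R\simeq A\otimes U'\otimes A', \tag{2.1}$$
as an $A$-bimodule and as an $A$-$A'$-bimodule respectively. Thus $R$ is free over $A$ on each side, and restriction to free factors preserves projective bimodules.

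Until the end of Section 5 we fix two decompositions
$$R=A_1*\cdots*A_m*F=B_1*\cdots*B_n*F'. \tag{2.2}$$
The $A_i$ and $B_j$ have finite dimension greater than $1$. The algebras $F$ and $F'$ are free products of $r\ge0$ and $r'\ge0$ algebras, each isomorphic to $k[t]$ or $k[t^{\pm1}]$. We will prove that the two decompositions have the same factors.

### 2.2 Projective modules

Let $V(S)$ be the monoid of isomorphism classes of finitely generated projective $S$-modules.

**Theorem 2.1 (Bergman [2, §2]).** *Let $S$ be the coproduct of nonzero rings $S_i$ over a skew field. Induction identifies $V(S)$ with the quotient of $\bigoplus_iV(S_i)$ by the congruence generated by the relations $[S_i]\sim[S_j]$.*

**Lemma 2.2.** *Let $\Lambda$ be a finite-dimensional division algebra. There is a bijection between the nonlocal $A_i\otimes\Lambda$ and the nonlocal $B_j\otimes\Lambda$ and, for corresponding algebras, a bijection $P\mapsto P'$ between their indecomposable projective modules, such that:*

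*(a) $P'$ induces the same $R\otimes\Lambda$-module as $P$, and no other finitely generated projective module over any $B_j\otimes\Lambda$ does;*

*(b) $P$ and $P'$ have the same multiplicity in the respective regular modules.*

*Proof.* The ring $R\otimes\Lambda$ is the coproduct over $\Lambda$ of the factors tensored with $\Lambda$. Local rings and the principal ideal domains $\Lambda[t]$ and $\Lambda[t^{\pm1}]$ have $V=\mathbb N$, so they contribute nothing in Theorem 2.1. If all the $A_i\otimes\Lambda$ are local, then $[R\otimes\Lambda]$ is indecomposable.

Otherwise, $V(R\otimes\Lambda)$ is generated by the indecomposable projectives of the nonlocal $A_i\otimes\Lambda$, with relations $w_1=\cdots=w_h$, where the $w_l$ are the decompositions of the regular modules. These are commutative words of length at least $2$ in disjoint sets of letters. Hence a letter is equivalent only to itself, the letters are precisely the indecomposable elements, and the only words equivalent to $w_1$ are $w_1,\dots,w_h$.

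So the $w_l$ are intrinsically the decompositions of $[R\otimes\Lambda]$ into at least two indecomposables. The same description applies to the second decomposition, and the lemma follows. ∎

### 2.3 Derivations

For an algebra $A$, put $\Omega A=\ker(A\otimes A\to A)$ and $da=a\otimes1-1\otimes a$. Derivations $A\to Y$ are identified with bimodule maps $\Omega A\to Y$. The map $\bar a\otimes a'\mapsto da\cdot a'$ is a bijection from $(A/k)\otimes A$ onto $\Omega A$. Hence $\Omega A$ is free on the right, and likewise on the left.

A bimodule map, or a derivation, is **negligible** if it factors through a projective bimodule. Inner derivations are negligible. Factoring out the negligible maps gives the stable category. We underline its Hom-spaces and write $\approx$ for isomorphism in it. We use two standard facts about modules over a finite-dimensional algebra (see [1]):

- A stable direct summand of a finite-dimensional module is stably isomorphic to an actual direct summand, because idempotents lift.
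- Stably isomorphic finite-dimensional modules without nonzero projective summands are isomorphic.

For a free factor $A$ of $R$, put $\widetilde\Omega A=R\otimes_A\Omega A\otimes_AR$. A derivation of $R$ can be prescribed independently on the factors, so (see [3])
$$\Omega R=\bigoplus_i\widetilde\Omega A_i\oplus(R\otimes R)^r=\bigoplus_j\widetilde\Omega B_j\oplus(R\otimes R)^{r'}. \tag{2.3}$$
Let $p_i$ and $q_j$ be the projections onto $\widetilde\Omega A_i$ and $\widetilde\Omega B_j$. We use the same letters for their classes in $\mathcal E=\underline{\operatorname{End}}(\Omega R)$.

**Lemma 2.3.** *The $p_i$ are central orthogonal idempotents of $\mathcal E$ with sum $1$. There are compatible identifications*
$$p_i\mathcal E=\underline{\operatorname{End}}(\Omega A_i),\qquad \underline{\operatorname{Der}}(R,Y)\,p_i=\underline{\operatorname{Der}}(A_i,Y)$$
*for every $R$-bimodule $Y$. The same holds for the $q_j$ and $B_j$.*

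*Proof.* Induction and restriction both preserve projective bimodules, so $\underline{\operatorname{Hom}}(\widetilde\Omega A_i,Y)=\underline{\operatorname{Der}}(A_i,Y)$. Now use (2.1) and the one-sided freeness of $\Omega$. As an $A_i$-bimodule, $\widetilde\Omega A_l$ is free for $l\ne i$, while $\widetilde\Omega A_i$ is the sum of $\Omega A_i$ and a free bimodule. Hence $p_l\mathcal Ep_i=0$ for $l\neq i$, and $p_i\mathcal Ep_i=\underline{\operatorname{End}}(\Omega A_i)$. The free summand in (2.3) is stably zero. ∎

For finite-dimensional $A$-modules $M_1,M_2$, let $\delta_A(M_1,M_2)$ be the dimension of
$$\operatorname{Der}(A,\operatorname{Hom}_k(M_1,M_2))=\operatorname{Hom}_A(\Omega A\otimes_AM_1,M_2),$$
and let $\pi_A(M_1,M_2)$ be the dimension of the subspace of negligible derivations. Both are additive in each variable. For $R$-modules, (2.3) gives
$$\pi_R(M_1,M_2)=r\dim M_1\dim M_2+\sum_i\pi_{A_i}(M_1,M_2). \tag{2.4}$$

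### 2.4 Two consequences of finite dimension

In the next two lemmas, $k$ is algebraically closed and $A$ is finite-dimensional.

**Lemma 2.4.** *Let $M$ be a finite-dimensional $A$-module and $\xi:A\to\operatorname{End}_k(M)$ a derivation.*

*(a) If $\xi$ is negligible, then $\operatorname{tr}\xi(a)=0$ for all $a$.*

*(b) If $M$ is simple and $\xi$ is not inner, then $\xi(J_A)=\operatorname{End}_k(M)$.*

*Consequently $\pi_A(L,L)=(\dim L)^2-1$ for every simple module $L$.*

*Proof.* (a) Let $a\mapsto\sum a'\otimes a''$ be a derivation $A\to A\otimes A$. For $\tau\in\operatorname{End}_k(A)$, the derivation $a\mapsto\sum a'\tau a''$ is inner, because $H^1(A,\operatorname{End}_k(A))=\operatorname{Ext}^1_A(A,A)=0$. Thus $\operatorname{tr}(\tau\sum a''a')=0$ for all $\tau$, and so $\sum a''a'=0$. A negligible $\xi$ is a sum of derivations of the form $a\mapsto\sum a'\tau a''$ with $\tau\in\operatorname{End}_k(M)$, so its values have trace zero.

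(b) The restriction of $\xi$ to $J_A$ is a bimodule map, so its image is an ideal of $\operatorname{End}_k(M)$. If it is zero, then $\xi$ factors through the separable algebra $A/J_A$ and is inner. ∎

**Lemma 2.5.** *If $A\ne k$ is local, then $\Omega A$ is an indecomposable nonprojective bimodule.*

*Proof.* The algebra $A\otimes A^{\rm op}$ is local and $0<\dim\Omega A<(\dim A)^2$, so $\Omega A$ is not projective.

Choose $0\ne z\in J_A$ with $zJ_A=0$. For $x\in J_A$ we have $z\,dx=-dz\cdot x$, so $z\,\Omega A\subseteq dz\cdot A$. Suppose that $\Omega A=\Omega_1\oplus\Omega_2$. Both summands are free on each side. Since $dz\notin\Omega A\cdot J_A$, we may assume that its first component lies outside $\Omega_1J_A$, and hence belongs to a right basis of $\Omega_1$. The first projection is then injective on $dz\cdot A$, which contains $z\Omega_2$. So $z\Omega_2=0$, and $\Omega_2=0$ by left freeness. ∎

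## 3. Finite-dimensional factors (part 1): Pairing the factors

In Sections 3 and 4, the field $k$ is algebraically closed.

### 3.1 Pure modules

Factors that correspond in Lemma 2.2, with $\Lambda=k$, are called **partners**. Local factors have no partner. For partners, the bijection between projective covers gives a bijection $L\mapsto L'$ between simple modules.

The projective cover $P$ of a simple $A_i$-module $L$ has multiplicity $\dim L$ in $A_i$. For a finite-dimensional $R$-module $M$, the composition multiplicity $[M:L]$ equals $\dim\operatorname{Hom}_R(R\otimes_{A_i}P,M)$. Therefore
$$\dim L=\dim L',\qquad [M:L]=[M:L']. \tag{3.1}$$

A nonzero finite-dimensional $R$-module is **pure** if its restriction to each $A_i$ is a direct sum of copies of one simple module, called its **$A_i$-type**. Pure modules exist with any prescribed types, in every dimension divisible by the dimensions of those types.

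**Lemma 3.1.** *Both decompositions have the same pure modules. Moreover, $F$ and $F'$ have the same number of factors $k[t]$ and the same number of factors $k[t^{\pm1}]$.*

*Proof.* Let $M$ be pure for the first decomposition, of dimension $N$, with types of dimensions $\nu_i$. By (2.4) and Lemma 2.4,
$$\pi_R(M,M)=N^2\Big(r+\sum_i(1-\nu_i^{-2})\Big).$$
By (3.1), $M$ has a single composition factor over $B_j$, say of dimension $\nu_j'$. Local factors have $\nu=1$, so $\sum_i(1-\nu_i^{-2})=\sum_j(1-\nu_j'^{-2})$.

The length of $M$ over $B_j$ is $\ell=N/\nu_j'$. By left exactness, $\dim\operatorname{End}_{B_j}(M)$ is at most $\ell$ times the length of the socle. It is thus at most $\ell^2$, with equality only if $M$ is semisimple over $B_j$. Counting inner derivations gives
$$\pi_{B_j}(M,M)\ge N^2(1-\nu_j'^{-2}),$$
with the same condition for equality. Hence $r\ge r'$. By symmetry $r=r'$, so equality holds throughout and $M$ is pure for the second decomposition.

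Now fix $N$ and the types. The corresponding pure structures on $k^N$ form a subvariety of $\operatorname{Hom}_{\rm alg}(R,M_N(k))$. It is a product of $m$ conjugation orbits, one $M_N(k)$ for each factor $k[t]$, and one $\mathrm{GL}_N$ for each factor $k[t^{\pm1}]$. Parametrize each orbit by $\mathrm{GL}_N$. An invertible regular function then becomes a constant times a monomial in determinants, and invariance under scalars excludes the determinants belonging to the orbits. So the number of factors $k[t^{\pm1}]$ is the rank of the group of invertible functions modulo constants, for either decomposition. ∎

### 3.2 Comparing the two families of idempotents

**Proposition 3.2.** *If $p_iq_j\ne0$ in $\mathcal E$, then $A_i$ and $B_j$ are partners or are both local.*

*Proof.* Write $A=A_i$, $B=B_j$ and $c=p_iq_j$, and assume that $A$ and $B$ are not partners. By (3.1), the $A$-type and the $B$-type of a pure module can then be prescribed independently. Fix a simple $A$-module $L$, a simple $B$-module $T$, and primitive idempotents $e\in A$ and $f\in B$ with $eL\ne0$ and $fT\ne0$.

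**Step 1: a derivation with nonzero trace.** By Lemma 2.3, there are direct summands $\Omega'$ of $\Omega A$ and $\Omega''$ of $\Omega B$ such that
$$\underline{\operatorname{Hom}}(\Omega',Y)=\underline{\operatorname{Der}}(R,Y)\,c=\underline{\operatorname{Hom}}(\Omega'',Y)$$
for every $R$-bimodule $Y$. Take $Y=\operatorname{Hom}_k(M_1,M_2)$ with $M_1,M_2$ pure. The vanishing of this space depends only on the two $A$-types, and also only on the two $B$-types. Hence it does not depend on $M_1,M_2$ at all.

Since $c\neq0$, the bimodule $\Omega'$ is not projective. Its projection onto its top is therefore not negligible, as otherwise $\Omega'$ would surject onto its own projective cover. So the space above never vanishes.

In particular, some non-negligible derivation $\xi_0:A\to\operatorname{End}_k(L)$ factors through $\Omega'$. Lemma 2.4(b) gives $a\in eJ_Ae$ with $\operatorname{tr}\xi_0(a)=1$. Let $M_0$ be pure of types $L$ and $T$. Let $\xi_1:R\to\operatorname{End}_k(M_0)$ be the derivation equal to $\xi_0\oplus0\oplus\cdots\oplus0$ on $A$ and to zero on the other factors of the first decomposition. Its class is fixed by $c$, hence by $q_j$. By Lemma 2.4(a), the derivation $\xi=\xi_1q_j$ satisfies $\operatorname{tr}\xi(a)=1$. It vanishes on all factors of the second decomposition except $B$.

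**Step 2: nilpotency.** Let $\mathcal M$ be the class of finite direct sums of pure modules of $B$-type $T$. Choose $f_{u1}\in Bf$ and $f_{1u}\in fB$ acting on $T$ as matrix units, with $f_{11}=f$. They identify each $M\in\mathcal M$ with the $B$-module $T\otimes fM$, and
$$1\otimes\psi=\sum_uf_{u1}\psi f_{1u}\qquad(\psi\in\operatorname{End}_k(fM)).$$

The restriction $\xi|_B$ is a sum of derivations $\theta\otimes\psi$ with $\theta\in\operatorname{Der}(B,\operatorname{End}_k(T))$. Given $\theta$, any $M\in\mathcal M$ and any $\psi\in\operatorname{End}_k(fM)$, let $\xi_\psi$ be the extension of $\theta\otimes\psi$ to $R$ that vanishes on the other factors of the second decomposition. By Step 1 we can fix $\theta$ so that $\operatorname{tr}\xi_\psi(a)\ne0$ for some $M$ and $\psi$.

Expand $a$ in the second decomposition and apply the Leibniz rule. This gives finitely many $x_s\in Rf$ and $y_s\in fR$, *independent of $M$ and $\psi$*, such that
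$$\xi_\psi(a)=\sum_sx_s\psi y_s. \tag{3.2}$$
Since $a=eae$ acts as zero on $M$, we have $\xi_\psi(a)=e\,\xi_\psi(a)\,e$. We may therefore take $x_s\in eRf$ and $y_s\in fRe$.

If $\psi^2=0$, then $b\mapsto b+t\,\theta(b)\otimes\psi$ is a representation of $B$ on $M[t]$. Leaving the other factors unchanged, we get a representation of $R$ in which the nilpotent element $a$ acts as $t\,\xi_\psi(a)$ modulo $t^2$. Hence $\xi_\psi(a)$ is nilpotent.

**Step 3: triangularization.** Let $\mathcal L$ be the set of linear forms $z\mapsto w(zv)$ on $fRf$, where $M\in\mathcal M$, $v\in fM$ and $w\in(fM)^*$. It is a vector space, because $\mathcal M$ is closed under direct sums. Put $\mathcal L_0=\{\lambda\in\mathcal L:\lambda(f)=0\}$, and let $C$ be the matrix $(y_sx_{s'})_{s,s'}$.

Take $\lambda_1,\dots,\lambda_l\in\mathcal L_0$, given by triples $(M_u,v_u,w_u)$. For $M=\bigoplus_uM_u$, define $\psi(m)=\sum_uw_u(m)v_{u+1}$, with indices modulo $l$. Then $\psi^2=0$, so
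$$\xi_\psi(a)=\sum_{s,u}(x_sv_{u+1})(w_uy_s)$$
is nilpotent. Reversing the order of the two factors shows that the scalar matrix with entries $w_u(y_sx_{s'}v_{u'+1})$ is nilpotent. That matrix is block-cyclic with blocks $\lambda_u(C)$, so $\lambda_l(C)\cdots\lambda_1(C)$ is nilpotent.

By Levitzki's theorem [13], a semigroup of nilpotent matrices is simultaneously strictly triangularizable. We change the families $(x_s)$ and $(y_s)$ by mutually inverse scalar matrices, which preserves (3.2), so that every $\lambda(C)$ with $\lambda\in\mathcal L_0$ has zero diagonal. There are then scalars $c_s$ with $\lambda(y_sx_s)=c_s\lambda(f)$ for all $\lambda\in\mathcal L$. In other words, $y_sx_s$ acts as $c_s$ on every $fM$.

Since $\operatorname{tr}\xi_\psi(a)=(\sum_sc_s)\operatorname{tr}\psi$, some $c_s$ is nonzero. We have thus found $x\in eRf$ that maps $fM$ injectively into $eM$ for every $M\in\mathcal M$.

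**Step 4: conclusion.** It follows that $eM\neq0$ for every pure module in $\mathcal M$, whatever its $A$-type. So $L$ is the only simple $A$-module. Comparing $\dim fM$ with $\dim eM$ gives $\dim L\le\dim T$. By symmetry, $T$ is the only simple $B$-module and $\dim L=\dim T=:\nu$.

Suppose that $\nu>1$. Then $A$ has a partner $B^*\ne B$, and $Re\simeq Re^*$ for an idempotent $e^*\in B^*$. So some $x^*\in e^*Rf$ maps $fM$ bijectively onto $e^*M$ for every $M\in\mathcal M$.

Fix a pure representation $\rho$ on $M=k^N$. For $g\in\mathrm{GL}_N$, let $\rho_g$ be obtained by conjugating the action of $B^*$ by $g$ and leaving the other factors of the second decomposition unchanged. It is again pure. The determinant of
$$g^{-1}\rho_g(x^*):\rho(f)M\longrightarrow\rho(e^*)M$$
is an invertible regular function on $\mathrm{GL}_N$, homogeneous of degree $-N/\nu$. Such a function is a constant times a power of $\det$, so $N$ divides $N/\nu$, which is absurd. Hence $\nu=1$, and $A$ and $B$ are local. ∎

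### 3.3 The pairing

**Proposition 3.3.** *We have $m=n$ and, after renumbering, $p_i=q_i$ in $\mathcal E$ for all $i$. For each $i$, there is a bijection $L\mapsto L'$ from simple $A_i$-modules to simple $B_i$-modules such that:*

*(a) $\dim L=\dim L'$, and a pure module of $A_i$-type $L$ has $B_i$-type $L'$;*

*(b) $\delta_{A_i}(L_1,L_2)=\delta_{B_i}(L_1',L_2')$.*

*Proof.* If $A_i$ and $B_j$ are partners, Proposition 3.2 gives $p_i=p_iq_j=q_j$. The idempotents of the local factors are nonzero and primitive by Lemma 2.5. So for local $A_i$ there is exactly one $j$ with $p_iq_j\neq0$. The factor $B_j$ is local, and again $p_i=q_j$. By symmetry this pairs the local factors. Each of them has a single simple module, of dimension $1$, so (a) follows from (3.1).

For (b), take pure modules $M_1,M_2$ with $A_i$-types $L_1,L_2$ and equal types at all other factors. For $l\ne i$, Lemma 2.4 and (a) give $\pi_{A_l}(M_1,M_2)=\pi_{B_l}(M_1,M_2)$. By (2.4), the same holds for $l=i$. Since $p_i=q_i$, Lemma 2.3 shows that $\delta_{A_i}-\pi_{A_i}$ and $\delta_{B_i}-\pi_{B_i}$ also agree on $(M_1,M_2)$. Additivity gives (b). ∎

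## 4. Finite-dimensional factors (part 2): Constructing the isomorphisms

It suffices to treat $A=A_1$ and $B=B_1$.

### 4.1 The bimodule $Z$

Choose a pure module $W$ over $A_2*\cdots*A_m*F$, of dimension $N$. Make $X=A\otimes W$ an $R$-$A$-bimodule by letting $A$ act on the first tensor factor and the other free factors act on $W$. As an $A$-bimodule, $X\simeq A^N$. For a simple $A$-module $L$, the $R$-module $X\otimes_AL$ is pure of type $L$, so
$$X\otimes_AL\simeq(L')^N\quad\text{as a $B$-module}. \tag{4.1}$$

Put $Y=\Omega B\otimes_BX$. The simple $B$-$A$-bimodules are the $\operatorname{Hom}_k(L_1,L_2')$.

**Lemma 4.1.** *Up to isomorphism, there is a unique finite-dimensional $B$-$A$-bimodule $Z\approx\widetilde\Omega A$ whose top contains each $\operatorname{Hom}_k(L_1,L_2')$ exactly $\delta_A(L_1,L_2)$ times. Moreover $Y\simeq Z^N$.*

*Proof.* Since $p_1=q_1$, we have $\widetilde\Omega A\approx\widetilde\Omega B$ as $R$-bimodules. The functor $-\otimes_RX$ preserves projective bimodules. Therefore, as $B$-$A$-bimodules,
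$$Y\approx R\otimes_BY=\widetilde\Omega B\otimes_RX\approx\widetilde\Omega A\otimes_RX\simeq(R\otimes_A\Omega A)^N\approx(\widetilde\Omega A)^N. \tag{4.2}$$
The first and last steps follow from (2.1), because $Y$ is free over $A$ and $R\otimes_A\Omega A$ is free over $B$.

So $\widetilde\Omega A\approx Z_0$ for a unique finite-dimensional $Z_0$ without nonzero projective summands, and $Y$ is the sum of $Z_0^N$ and a projective bimodule. By (4.1) and Proposition 3.3(b), the multiplicity of $\operatorname{Hom}_k(L_1,L_2')$ in the top of $Y$ is
$$\dim\operatorname{Hom}_B(Y\otimes_AL_1,L_2')=N\delta_B(L_1',L_2')=N\delta_A(L_1,L_2).$$
Hence the projective part of $Y$ is of the form $P^N$, and $Z=Z_0\oplus P$ has the required properties. It is unique because a projective module is determined by its top. ∎

### 4.2 From $N$ copies to one

Let $\mathcal G=\operatorname{Hom}_{B\text{-}A}(Z,B\otimes A)$.

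**Lemma 4.2.** *For every simple $A$-module $L$, there is $g\in\mathcal G$ such that the induced map $g_L:Z\otimes_AL\to B\otimes L$ is injective, has image complementary to $1\otimes L$, and has cokernel isomorphic to $L'$.*

*Proof.* Put $M=X\otimes_AL$ and $\overline Y=Y\otimes_AL=\Omega B\otimes_BM$. Let $\mathcal H$ be the space of maps $\overline Y\to B\otimes L$ induced by bimodule maps $Y\to B\otimes A$. We claim that, under the identification
$$\operatorname{Hom}_B(\overline Y,B\otimes L)=\operatorname{Der}(B,\operatorname{Hom}_k(M,B\otimes L)),$$
the space $\mathcal H$ consists precisely of the negligible derivations.

Let $X^\vee$ be the dual of the right $A$-module $X$. It is a right $R$-module that is free over $A$, and
$$\operatorname{Hom}_{B\text{-}A}(Y,B\otimes A)=\operatorname{Der}(B,B\otimes X^\vee).$$
The $R$-bimodule $R\otimes X^\vee$ is free as an $A$-bimodule. Since $p_1=q_1$, Lemma 2.3 gives
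$$\underline{\operatorname{Der}}(B,R\otimes X^\vee)=\underline{\operatorname{Der}}(A,R\otimes X^\vee)=0.$$
So every derivation of $B$ into the direct summand $B\otimes X^\vee$ is negligible. The natural $B$-bimodule map $B\otimes X^\vee\to\operatorname{Hom}_k(M,B\otimes L)$ is onto, because $A\to\operatorname{End}_k(L)$ is onto. Negligible maps lift along surjections, which proves the claim.

Now consider the finite-dimensional algebra
$$\Gamma=\{\gamma\in\operatorname{End}_B(\overline Y):\mathcal H\gamma\subseteq\mathcal H\}.$$
By the definition of $\mathcal H$, it contains the maps induced by bimodule endomorphisms of $Y$. By the claim, it also contains those induced by $\operatorname{End}_B(M)$. So $\Gamma$ contains two full systems of $N\times N$ matrix units: a system $(\varepsilon_{uv})$ from $Y\simeq Z^N$, and a system $(\varphi_{uv})$ from $M\simeq(L')^N$.

We have $(\Gamma\varepsilon_{11})^N\simeq\Gamma\simeq(\Gamma\varphi_{11})^N$. By the Krull–Schmidt theorem, the idempotents $\varepsilon_{11}$ and $\varphi_{11}$ are equivalent. Hence some $\gamma\in\Gamma$ maps $\varepsilon_{11}\overline Y=Z\otimes_AL$ bijectively onto $\varphi_{11}\overline Y=\Omega B\otimes_BL'$.

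Identify $L'$ with $L$ as a vector space, and let $\mu:M\to L'=L$ be the first projection. The composite
$$h:\overline Y\hookrightarrow B\otimes M\xrightarrow{1\otimes\mu}B\otimes L$$
corresponds to an inner derivation, so it lies in $\mathcal H$. It maps $\Omega B\otimes_BL'$ bijectively onto the kernel of the action map $B\otimes L'\to L'$. Finally, $h\gamma\in\mathcal H$ is induced by a bimodule map $Y\to B\otimes A$. The restriction of that map to the first copy of $Z$ is the required $g$. ∎

### 4.3 Transverse maps

Call $g\in\mathcal G$ **transverse** if it is injective and its image is complementary to both $1\otimes A$ and $B\otimes1$. In that case the class $u$ of $1\otimes1$ freely generates $\operatorname{coker}g$ on each side. The formula $bu=u\,\Psi_g(b)$ then defines an algebra isomorphism $\Psi_g:B\to A$.

**Proposition 4.3.** *The transverse maps form a dense open subset of $\mathcal G$. For each of them, $\Psi_g$ pulls every simple module $L$ back to $L'$.*

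*Proof.* Let $\mathcal G_L$ be the set of $g$ for which $Z\otimes_AL\to(B/k)\otimes L$ is bijective. It is open, and nonempty by Lemma 4.2. If $g$ lies in every $\mathcal G_L$, then $Z\to(B/k)\otimes A$ is onto by Nakayama's lemma. It is bijective because $\dim Z=(\dim Y)/N=(\dim B-1)\dim A$.

Now pass to opposite algebras, exchange the two decompositions, and replace modules by their duals. The conclusions of Proposition 3.3 are preserved. So is the characterization of $Z$ in Lemma 4.1, since $\widetilde\Omega A\approx\widetilde\Omega B$ and $\delta_A(L_1,L_2)=\delta_B(L_1',L_2')$. The same argument thus shows that $Z\to B\otimes(A/k)$ is bijective on a nonempty open subset of $\mathcal G$. Intersecting the two open sets proves the first assertion.

For $g\in\mathcal G_L$, the cokernel of $g_L$ gives a $B$-module structure on the vector space $L$ that depends regularly on $g$. The set $\mathcal G_L$ is connected, so the ranks of the idempotents of $B$, and hence the composition factors, are constant. By Lemma 4.2, all these modules are isomorphic to $L'$. For transverse $g$, this module is the pullback of $L$ by $\Psi_g$. ∎

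## 5. Finite-dimensional factors (part 3): Arbitrary fields

Let $k$ be arbitrary again, with algebraic closure $\bar k$ and separable closure $k^s$. Apply Sections 3 and 4 to $R_{\bar k}$, renumber as in Proposition 3.3, and write $A=A_1$ and $B=B_1$. The objects $Z$, $L$ and $L'$ now live over $\bar k$.

### 5.1 Reduction to the rationality of $Z$

**Lemma 5.1.** *If $Z$ is defined over $k$, then $A\simeq B$. If moreover $k$ is infinite, the isomorphism can be chosen to pull each $L$ back to $L'$.*

*Proof.* The space $\mathcal G$, its transverse locus and the morphism $g\mapsto\Psi_g$ are defined over $k$. If $k$ is infinite, the transverse locus has a $k$-point.

If $k$ is finite, all the $\Psi_g$ lie in one connected component of the variety of isomorphisms $B_{\bar k}\to A_{\bar k}$. This component is stable under Frobenius and homogeneous under the connected group $\operatorname{Aut}(A_{\bar k})^\circ$. By Lang's theorem [10], such a homogeneous space has a $k$-point. ∎

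The hypothesis holds if $k=k^s$. Indeed, every finite-dimensional division algebra is then a purely inseparable field. So indecomposable projective bimodules remain indecomposable over $\bar k$, and every projective bimodule over $\bar k$ is defined over $k$. It remains to treat the nonprojective part of $Z$, and we do this over any field.

The map $p_1-q_1$ is negligible over $k$, because projective $R_{\bar k}$-bimodules are projective over $R$ and $\Omega R$ is a direct summand of $\Omega R_{\bar k}$. Hence (4.2) holds over $k$, with any nonzero finite-dimensional module $W$. It gives a finite-dimensional $Z_0\approx\widetilde\Omega A$ over $k$ without nonzero projective summands. That last property means that the trace ideal of $Z_0$ is nilpotent, so it survives extension of scalars. Thus
$$Z=(Z_0)_{\bar k}\oplus P\qquad\text{with $P$ projective}. \tag{5.1}$$

### 5.2 The semisimple quotients

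**Lemma 5.2.** *There is an isomorphism $B/J_B\to A/J_A$ that pulls each $L$ back to $L'$.*

*Proof.* Let $A_L$ and $B_{L'}$ be the images of $A$ and $B$ in $\operatorname{End}_{\bar k}(L)$ and $\operatorname{End}_{\bar k}(L')$. They are central simple of degree $\nu=\dim L$ over subfields $K$ and $K'$ of $\bar k$.

The bijection $L\mapsto L'$ commutes with $\operatorname{Aut}(\bar k/k)$. This follows from Lemma 2.2(a) for partners and is trivial for local factors. Comparing stabilizers gives $\operatorname{Aut}(\bar k/K)=\operatorname{Aut}(\bar k/K')$. The isomorphism over $k^s$ obtained in Section 5.1 gives $Kk^s=K'k^s$, since these are the centers of the images of $A_{k^s}$ and $B_{k^s}$. Taking fixed fields, we find $K=K'$.

We next show that $A_L\simeq B_{L'}$ over $K$, and may assume $\nu>1$. Choose a central division $K$-algebra $\Lambda$, of degree $d$, such that $A_L\otimes_K\Lambda\simeq M_{\nu d}(K)$. This simple quotient of $A\otimes\Lambda$ determines an indecomposable projective module $Q$ of multiplicity $\nu d>1$. Lemma 2.2 gives an indecomposable projective $Q'$ over some $B_j\otimes\Lambda$, with the same multiplicity and the same induced module.

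Extend scalars from $K$ to $\bar k$ and apply the Morita equivalence for $\Lambda\otimes_K\bar k\simeq M_d(\bar k)$. This operation commutes with induction and takes $Q$ to the projective cover of $L$. By Lemma 2.2(a) over $\bar k$, we have $B_j=B$, and $Q'$ goes to the projective cover of $L'$. So $Q'$ belongs to the simple quotient $B_{L'}\otimes_K\Lambda$. Its multiplicity $\nu d$ equals the degree of that quotient, which is therefore split. Hence $A_L$ and $B_{L'}$ have the same Brauer class and the same degree.

A $K$-isomorphism $B_{L'}\to A_L$ pulls $L$ back to $L'$, and by equivariance it does the same for all conjugates of $L$. Taking the product over the orbits of $\operatorname{Aut}(\bar k/k)$ proves the lemma. ∎

### 5.3 Proof of the Rigidity Theorem

Let $P_B$ be a maximal projective direct summand of $\Omega B$. By the trace ideal criterion, it remains maximal over $\bar k$.

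For transverse $g$, the bimodule $Z\simeq g(Z)$ is the kernel of $b\otimes a\mapsto\Psi_g(b)a$. It is thus $\Omega B_{\bar k}$, with the right action transported by $\Psi_g$. By Proposition 4.3, the multiplicity of $\operatorname{Hom}_{\bar k}(L_1,L_2')$ in the top of the summand $P$ of (5.1) equals that of $\operatorname{Hom}_{\bar k}(L_1',L_2')$ in the top of $(P_B)_{\bar k}$.

Through Lemma 5.2, the quotient $P_B/(J_BP_B+P_BJ_B)$ becomes a projective $B/J_B$-$A/J_A$-bimodule. It lifts to a projective $B$-$A$-bimodule over $k$, whose extension to $\bar k$ has the same top as $P$. So $P$, and hence $Z$, is defined over $k$. Lemma 5.1 gives $A\simeq B$.

Together with Lemma 3.1, this shows that **the two decompositions (2.2) have the same factors, up to order and isomorphism**. Theorem 1.1 is the case $r=r'=0$. ∎

## 6. One-ended factors

### 6.1 Examples

For the $n$-th Weyl algebra and for $U(\mathfrak g)$, the Koszul resolutions show that $H^*(E,E\otimes E)$ is concentrated in degree $2n$ and $\dim\mathfrak g$ respectively.

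Let $E$ be a finitely generated commutative domain of dimension at least $2$. At the point of the diagonal of $\operatorname{Spec}(E\otimes E)$ corresponding to a prime $\mathfrak p$, two applications of the depth formula for flat local maps give the depth
$$2\operatorname{depth}E_{\mathfrak p}+\operatorname{trdeg}_k\kappa(\mathfrak p)\ge2.$$
So the diagonal ideal has grade at least $2$, which is the required vanishing.

Finally, let $G$ be a finitely generated, torsion-free, freely indecomposable, noncyclic group. By Stallings' theorem it has one end, so $H^0(G,kG)=H^1(G,kG)=0$ (see [8]). The groups $H^i(kG,kG\otimes kG)$ are cohomology groups of $G$ with coefficients in a free module, and therefore vanish for $i\le1$. Since $kG$ is prime [11], it is one-ended.

### 6.2 A canonical element

Let $R=B_1*\cdots*B_n$ be any decomposition, and let $E$ be a one-ended free factor of $R$. Since $E$ is finitely generated, $H^0(E,-)$ and $H^1(E,-)$ commute with direct sums. They therefore vanish on projective $E$-bimodules, and in particular on free $R$-bimodules.

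Put $\mathcal C_j=R\otimes_{B_j}R$ and $\mathcal C=\bigoplus_j\mathcal C_j$. Let $\mu:\mathcal C\to R$ be the multiplication, and define $\Delta:\mathcal C\to\mathcal C\otimes_R\mathcal C$ on each $\mathcal C_j$ by $\Delta(x\otimes y)=(x\otimes1)\otimes(1\otimes y)$. From $\mathcal C_j=(R\otimes R)/\widetilde\Omega B_j$ and $\Omega R=\bigoplus_j\widetilde\Omega B_j$, the snake lemma gives the Mayer–Vietoris sequence (see [7])
$$0\to(R\otimes R)^{n-1}\to\mathcal C\xrightarrow{\ \mu\ }R\to0. \tag{6.1}$$

This sequence takes the place of the Bass–Serre tree. Locating a subobject through cohomological vanishing is an idea from group theory [8], also used by Peterson for von Neumann algebras [12].

**Lemma 6.1.** *There is a unique $\eta\in\mathcal C$ that commutes with $E$ and satisfies $\mu(\eta)=1$. Moreover $\Delta\eta=\eta\otimes\eta$.*

*Proof.* Existence and uniqueness follow by applying $H^*(E,-)$ to (6.1). The bimodule $\mathcal C$ is free on each side, so the kernel of $\mu\otimes1:\mathcal C\otimes_R\mathcal C\to\mathcal C$ is the free bimodule $(R\otimes\mathcal C)^{n-1}$. The element $\Delta\eta-\eta\otimes\eta$ lies in this kernel and commutes with $E$, so it is zero. ∎

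### 6.3 Proof of the Conjugacy Theorem

(a) We follow the usual proof of descent in the language of corings [4]. Put
$$P_j=\{y\in R:\ y\eta=1\otimes_{B_j}y\ \text{ in }\mathcal C\},$$
which is a $B_j$-$E$-bimodule. By flatness, $R\otimes_{B_j}P_j$ is the set of $z\in\mathcal C_j$ such that $z\otimes\eta=\Delta z$. Thus $\bigoplus_jR\otimes_{B_j}P_j$ is the set of solutions of this equation in $\mathcal C$.

Applying $\mu\otimes1$ shows that every solution equals $\mu(z)\eta$. By Lemma 6.1, every element of $R\eta$ is a solution. Hence multiplication is an isomorphism of $R$-$E$-bimodules
$$\bigoplus_jR\otimes_{B_j}P_j\simeq R. \tag{6.2}$$
By (2.1) and the vanishing of $H^0$, the centralizer of $E$ in $R$ is the center of $E$. This has no nontrivial idempotent, so only one $P_j$ is nonzero. That module is projective over $B_j$, being a direct summand of $R\otimes_{B_j}P_j\simeq R$. It is finitely generated by faithful flatness.

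By Theorem 2.1, the tuple $(P_1,\dots,P_n)$ is obtained from $(B_1,0,\dots,0)$ by repeatedly moving a free summand of rank $1$ from one entry to another. Consider the following property of a tuple $(Q_l)$: one entry $Q_i$ is isomorphic to $B_i$, and $Q_l\oplus B_l\simeq B_l$ for all $l\neq i$. Since no $B_l$ is properly infinite, only $Q_i$ can give up a free summand, so every move preserves this property.

It follows that $P_j$ is free on one element $u$. By (6.2), right multiplication by $u$ is bijective on $R$, so $u$ is a unit. Finally, $uE\subseteq P_j=B_ju$ gives $uEu^{-1}\subseteq B_j$.

(b) Let $E=A_i$ be one-ended, with $E'=uEu^{-1}\subseteq B_j$. The factor $B_j$ is infinite-dimensional. Suppose it is $k[t]$ or $k[t^{\pm1}]$. As a direct summand of $R$, it is projective over $E'$ on each side. So $B_j\otimes B_j$ and $\Omega B_j\simeq B_j\otimes B_j$ are projective $E'$-bimodules. The vanishing of $H^1$ then lifts $1\in B_j$ to an element of $B_j\otimes B_j$ commuting with $E'$, which contradicts the vanishing of $H^0$. Hence $B_j$ is one-ended, and (a) gives $vB_jv^{-1}\subseteq A_l$ for some $l$ and some unit $v$.

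We now use the following fact, valid for every unit $w$:
$$wA_iw^{-1}\subseteq A_l\quad\Longrightarrow\quad l=i\ \text{ and }\ w\in A_i^\times. \tag{6.3}$$
Indeed, uniqueness in Lemma 6.1, applied to the first decomposition, gives $w^{-1}\otimes_{A_l}w=1\otimes_{A_i}1$. So $l=i$ and $1\otimes w^{\pm1}=w^{\pm1}\otimes1$. Applying a bimodule retraction $R\to A_i$ to the first tensor factor shows that $w^{\pm1}\in A_i$.

With $w=vu$ we get $A_i=wA_iw^{-1}\subseteq vB_jv^{-1}\subseteq A_i$, so $A_i$ and $B_j$ are conjugate. By (6.3), distinct one-ended factors of a decomposition are not conjugate. Symmetry completes the proof. ∎

## 7. Applications

### 7.1 Proof of the Unique Factorization Theorem

Take two decompositions of $R$ into elementary factors $A_i$ and $B_j$. Every factor has a nonzero finite-dimensional module, so Theorem 1.3 applies. After renumbering, the one-ended factors are $A_i=u_iB_iu_i^{-1}$ for $i\le h$.

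Choose proper ideals $I_i\subset B_i$ of finite codimension, for $i\le h$. The sets $I_i$ and $u_iI_iu_i^{-1}$ generate the same ideal of $R$. The quotient of $R$ by all these ideals thus has two decompositions, in both of which the one-ended factors have been replaced by copies of the algebras $B_i/I_i$. Discard those that equal $k$. By Section 5.3, the two lists of factors agree. Removing the $B_i/I_i$ from both lists proves Theorem 1.4. ∎

Corollary 1.5 follows, since $kG=kG_1*\cdots*kG_m$ has a one-dimensional module and its factors are elementary by Section 6.1.

**Remark 7.1.** Uniqueness fails for general finitely generated factors, even those satisfying a polynomial identity. Let $C=\mathbb R[x,y,z]/(x^2+y^2+z^2-1)$, and let $P$ be its tangent module, which is not free although $P\oplus C\simeq C^3$. The algebra
$$A_P=\begin{pmatrix}C&P\\0&\mathbb R\end{pmatrix}$$
is the tensor algebra of $P$ over $S=C\times\mathbb R$. So $A_P*\mathbb R[t]$ is the tensor algebra of $P\oplus(S\otimes S)$. The $C$-$\mathbb R$-bimodule $C$ is a direct summand of $S\otimes S$, and therefore $A_P*\mathbb R[t]\simeq A_{C^2}*\mathbb R[t]$. Yet $A_P\not\simeq A_{C^2}$, as one sees from their nilradicals.

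### 7.2 Proof of the Automorphisms Theorem

We use two classical results.

- In a free product $R$ of domains $E_i$, every unit is a product of units of the factors (Cohn [5]). By normal forms, $G=R^\times/k^\times$ is then the free product of the groups $G_i=E_i^\times/k^\times$.
- For a free product of finitely many nontrivial freely indecomposable groups, none of them infinite cyclic, the automorphism group is generated by the partial conjugations and the automorphisms that permute the factors (Fouxe-Rabinovitch [9]).

Let $\Phi$ be an automorphism of $R$. By Theorem 1.3(b), after composing with a basic automorphism we may assume that $\Phi$ acts on each $E_i$ as conjugation by a unit $u_i$. Then $\Phi^{-1}$ acts on $E_i$ as conjugation by $v_i=\Phi^{-1}(u_i)^{-1}$, and
$$\Phi(v_i)u_i=\Phi^{-1}(u_i)v_i=1.$$

Put $\widehat G_i=G_i\times\mathbb Z/2$, which is freely indecomposable, and $\widehat G=\widehat G_1*\cdots*\widehat G_n$. Conjugating the factors by the $u_i$, or by the $v_i$, defines two endomorphisms of $\widehat G$. They extend the maps induced on $G$ by $\Phi$ and $\Phi^{-1}$, so they are mutually inverse.

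By the theorem of Fouxe-Rabinovitch, some product of partial conjugations maps each $\widehat G_i$ onto $u_i\widehat G_iu_i^{-1}$. It conjugates $\widehat G_i$ by a word $w_i$, and $w_i\in u_i\widehat G_i$ because the factors are self-normalizing. Replace every conjugating letter in this product by its image under the retraction $\widehat G\to G$. We obtain a product $\Pi$ of partial conjugations of $R$ that conjugates $E_i$ by an element of $u_iE_i^\times$. Hence $\Pi^{-1}\Phi$ is basic.

If $n=2$, every partial conjugation is the composite of an inner automorphism and a basic one. If conjugation by $w$ is basic, then (6.3) gives $w\in E_1\cap E_2=k$. This proves Theorem 1.6. ∎
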